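\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\nfr}{\mathfrak{n}}
\newcommand{\iw}{{}^{I}W}
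\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}

\title{Resolution of singularities in the Ekedahl--Oort stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We resolve the singularities of the Zariski closure of every Ekedahl--Oort stratum of an abelian type Shimura variety, at an odd prime of good reduction. The resolution is explicit, projective, Hecke-equivariant, and an isomorphism over the whole smooth locus. We also construct an embedded resolution, by blowing up the Shimura variety along smooth centers, in which the boundary of the stratum becomes a simple normal crossings divisor. Both results are proved on the stack of $G$-zips of an arbitrary minuscule cocharacter, in every positive characteristic.
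\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The special fiber of a Shimura variety at a prime of good reduction is partitioned into finitely many smooth pieces, the Ekedahl--Oort (EO) strata \cite{Oort,VW,Zhang,IKY}. Their arithmetic applications go through their Zariski closures, which carry the generalized Hasse invariants of \cite{Boxer,GK-Hasse}. These closures are singular in general, and often not normal. Koskivirta, La Porta and Reppen \cite{KLR} gave criteria for the normality of their open subsets, and Koskivirta and La Porta \cite{KL} gave an algorithm that finds their singularities of codimension one. In characteristic zero, one would next replace a singular closure by a smooth model. In characteristic $p$, we know of no general theorem that provides one beyond dimension three \cite{CP}. In this paper we construct such models for all EO strata.

We fix some notation. Let $p$ be an odd prime, and let $S$ be the fiber over $k=\overline{\FF}_p$ of an abelian type Shimura variety with hyperspecial level at $p$. It has a smooth morphism $\zeta\colon S\to\Xcal$ to a stack of $G$-zips. The fibers of $\zeta$ are the strata $S_w$, indexed by the minimal coset representatives $w\in\iw$, where $I$ is the type of the Hodge parabolic $P$. For each standard parabolic $P_0\subseteq P$ there is a flag space over $S$, with fiber $P/P_0$. It contains a closed stratum $\overline{S}{}^{(P_0)}_w$ that maps onto $\overline{S}_w$ \cite{EvdG,GK-flags}. The closest earlier result concerns the \emph{canonical parabolic} $P_w$, which generalizes the stabilizer of Oort's canonical filtration.

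\begin{thm1}[{\cite{Boxer}, \cite{Kos}, \cite[Proposition 2.15]{KLR}}]
The map $\overline{S}{}^{(P_w)}_w\to\overline{S}_w$ is proper, and an isomorphism over $S_w$. Its source has the singularities of a Schubert variety.
\end{thm1}

This model is singular in general, and it can modify smooth points: for the open stratum of a Picard surface at an inert prime, it blows up the superspecial points. Pulling back a Bott--Samelson variety to the full flag space gives a smooth variety, but that variety is birational to $\overline{S}_w$ only when $P_w$ is a Borel subgroup. We prove two resolution theorems, valid for every $w$.

\subsection{Resolution preserving the smooth locus}
We abbreviate ``simple normal crossings'' to SNC. Hecke-equivariance refers to the prime-to-$p$ Hecke action.

\begin{thmA}[Theorem \ref{thm-strong}]
For every $w\in\iw$, there is a Hecke-equivariant projective birational morphism $\rho\colon\widetilde{S}_w\to\overline{S}_w$, with $\widetilde{S}_w$ smooth, such that:
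\begin{enumerate}
\item $\rho$ is an isomorphism over the smooth locus of $\overline{S}_w$.
\item The points at which $\rho$ is ramified form an SNC divisor $D$.
\item Over the unibranch points of $\overline{S}_w$, the divisor $D$ is the preimage of the singular locus.
\end{enumerate}
\end{thmA}

For instance, this resolves the locus of abelian varieties of $p$-rank at most $f$ in the Siegel modular variety of any genus. The variety $\widetilde{S}_w$ is a Frobenius twist (\S\ref{subsec-twist}) of an iterated blow-up of a Schubert variety in the compact dual.

\subsection{Embedded resolution}
The second theorem resolves $\overline{S}_w$ inside the Shimura variety.

\begin{thmB}[Theorem \ref{thm-embedded}]
For every $w\in\iw$, there is a Hecke-equivariant sequence $\widetilde{S}\to S$ of blow-ups along smooth centers such that:
\begin{enumerate}
\item No center meets $S_w$, and the union $D$ of the preimages of the centers is an SNC divisor.
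\item The strict transform of $\overline{S}_w$ is smooth and transversal to $D$.
\item The complement of $S_w$ in the strict transform is its intersection with $D$.
\end{enumerate}
\end{thmB}

In particular, whenever $\overline{S}_w$ is proper, $S_w$ is the complement of an SNC divisor in a smooth projective variety, compatibly with Hecke operators (Corollary \ref{cor-compact}).

The two theorems produce different varieties, and we do not obtain all their properties in one model. The centers in Theorem B need not lie over the singular locus of $\overline{S}_w$, or even over $\overline{S}_w$, and we make no claim about the total transform of $\overline{S}_w$. In Theorem A, branches that cross are separated, but the preimage of their intersection need not be a divisor.

\subsection{Flags over the smooth locus}
The main step towards Theorem A is to find a part of the canonical filtration that extends across all smooth points of $\overline{S}_w$, and that still suffices to reach a Schubert variety. Let $\Delta\subseteq\Phi$ be the simple roots and let $\psi\colon I\to\Delta$ be the injection induced by the zip datum (\S\ref{subsec-zip}). Define $K_w$ to be the largest subset $K\subseteq I\cap w\Delta$ such that
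\[
w\psi(K)\subseteq\Phi^-\cup\Phi_K,
\]
and let $P^w$ be the standard parabolic of type $K_w$. It satisfies $P_w\subseteq P^w\subseteq P$, and it depends on $p$ only through the action of Frobenius on the root datum.

\begin{thmC}[Theorem \ref{thm-model}]
The map $\overline{S}{}^{(P^w)}_w\to\overline{S}_w$ is projective, and an isomorphism over the whole smooth locus of $\overline{S}_w$. Its source has the singularities of a Schubert variety.
\end{thmC}

\subsection{Method}
Ekedahl and van der Geer \cite{EvdG} observed that flag strata agree infinitesimally with Schubert varieties, because Frobenius has zero differential. To prove Theorem C, we use this to recover flags from tangent spaces. The Gauss map of $\overline{S}_w$ determines a reduction to the parabolic of type $I\cap w\Delta$. For cominuscule Schubert varieties, this is the description of the Nash blow-up by Richmond, Slofstra and Woo \cite{RSW}. We then show that the derivative of such a reduction determines the Frobenius pullback of a finer one, and we iterate. Related results on smooth points and on rigidity of cominuscule Schubert varieties are in \cite{BP,RT}.

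We treat Schubert varieties by blowing up strata in increasing order. This is the procedure of MacPherson and Procesi \cite{MP} for conical stratifications, and we claim no originality for it. Knutson \cite{Knutson} uses a torus action in a similar way to build orbifold log resolutions of Richardson varieties. The procedure does not apply to the EO stratification itself, which is not locally a product along its strata: the inseparable Whitney umbrella $y^p=tx^p$ already occurs (\S\ref{ex-umbrella}). We pass from Schubert varieties to EO strata by two further facts. Flags extend over the blow-ups (Proposition \ref{prop-tower}), and the blow-up for a finer Bruhat stratification is obtained from the blow-up for a coarser one by blowing up smooth centers (Proposition \ref{prop-refine}).

\section{Review of the theory of \texorpdfstring{$G$}{G}-zips}

Until \S\ref{subsec-Shimura}, the prime $p$ is arbitrary. Varieties are reduced quasi-projective schemes over $k=\overline{\FF}_p$, points are $k$-points, and $X^{\sm}$ is the smooth locus of $X$. We use Zariski's main theorem in the following form: if a proper birational morphism of irreducible varieties has normal target and is quasi-finite at a point, then it is an isomorphism over a neighborhood of the image of that point.

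\subsection{Zip data and zip strata}\label{subsec-zip}

\subsubsection{Notation}
Let $G$ be a connected reductive group over $k$, with a Borel pair $(B,T)$, Weyl group $W$ and roots $\Phi$. We take $\Phi^+$ to be the roots of $B$. (This is opposite to the convention of \cite{KL}, which does not affect $P^w$.) For a set of simple roots $K\subseteq\Delta$, let $\Phi_K$ be the subsystem it generates, $P_K\supseteq B$ the parabolic of type $K$, and $L_K\supseteq T$ its Levi subgroup. Gothic letters denote Lie algebras. We use the same letter for an element of $W$ and a representative in $G$. The group $G\times G$ acts on $G$ by $(a,b)\cdot g=agb^{-1}$.

\subsubsection{Zip data}
Fix subsets $I,J\subseteq\Delta$ and an isogeny $\varphi\colon L_I\to L_J$ with zero differential, such that $\varphi(T)=T$ and $\varphi(B\cap L_I)=B\cap L_J$. It induces a bijection $\psi\colon I\to J$. Put $P=P_I$, $Q=P_J$, $L=L_I$, and let $U$ be the unipotent radical of $P$. The zip group and the stack of $G$-zips are
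\[
E=\{(a,b)\in P\times Q\mid\varphi(\overline{a})=\overline{b}\},\qquad\Xcal=[E\backslash G],
\]
where bars denote Levi projections. We always assume that the datum is \emph{minuscule}: there is a cocharacter $\lambda$ of $T$ such that
\begin{equation}\label{eq-minuscule}
\langle\beta,\lambda\rangle=0\ \text{ for }\beta\in\Phi_I,\qquad\langle\beta,\lambda\rangle=-1\ \text{ for }\beta\in\Phi^+\setminus\Phi_I.
\end{equation}
Then $\lambda$ is central in $L$, and $U$ is a vector group that acts trivially on $\gfr/\pfr$.

The stack attached in \cite[\S2.1]{KL} to a reductive $\FF_p$-group and a minuscule cocharacter has this form. To see this, conjugate the parabolic $Q$ and the Frobenius isogeny of that paper by the inverse of its element $z$, and translate $G$ by $g\mapsto gz$.

\subsubsection{Zip strata}
The set $\iw$ consists of the $w\in W$ with $w^{-1}\Phi_I^+\subseteq\Phi^+$. By \cite[\S5 and \S7]{PWZ}, the $E$-orbits in $G$ are the sets $G_w=E\cdot(BwB)$ for $w\in\iw$, and
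\[
\dim G_w=\dim P+\ell(w).
\]
This does not require \eqref{eq-minuscule}. For the rest of the paper we fix $w\in\iw$, and we put $Y=\overline{G}_w$. Since $B\cap L\subseteq wBw^{-1}$, we have $BwB=UwB$.

\subsection{The flag space}
For $K\subseteq I$, put $Q_K=P_{\psi(K)}$. Let $E_K\subseteq P_K\times Q_K$ be the zip group of $\varphi|_{L_K}$, and put $E'_K=E\cap(P_K\times G)$. Then $E'_K\subseteq E_K$ and $E/E'_K=P/P_K$. For a point $(a,b)$ of $E$, we have $a\in P_K$ if and only if $b\in Q_K$. Define
\[
Y_K=E'_K\cdot\overline{BwB}=E_K\cdot\overline{BwB},\qquad H_K=E\times^{E'_K}Y_K.
\]
The set $Y_K$ is closed, because $E'_K/E'_\emptyset$ is complete. So it is the closure of the $E_K$-orbit containing $BwB$. Hence $Y_K$ is irreducible of dimension $\dim P_K+\ell(w)$, and smooth along $BwB$. The action map
\[
\pi_K\colon H_K\longrightarrow Y
\]
is projective and surjective, and $H_{K'}$ maps onto $H_K$ for $K'\subseteq K$. The stack $[E\backslash H_K]$ is the closed flag stratum $\overline{\Fcal}{}^{(P_K)}_w$ of \cite[\S2.2]{KL}. Put
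\[
\Delta_K=\{\gamma\in\Delta\mid w\gamma\in\Phi^-\cup\Phi_K\}.
\]

\begin{lemma}\label{lem-Bruhat}
If $\psi(K)\subseteq\Delta_K$, then $Y_K=\overline{P_KwB}$. This variety is normal, and stable under $P_K\times Q_K$.
\end{lemma}

\begin{proof}
Let $\gamma\in\Delta_K$. Either $ws_\gamma<w$, or $P_Kws_\gamma B=P_KwB$. In both cases $\overline{P_KwB}$ is stable under right multiplication by $P_{\{\gamma\}}$. So it is stable under $P_K\times Q_K$, and it contains $Y_K$. Both varieties are irreducible of dimension $\dim P_K+\ell(w)$. Finally, Schubert varieties are normal \cite[Theorem 3.2.2]{BK}.
\end{proof}

\subsection{Frobenius twists}\label{subsec-twist}

\begin{definition}
Let $K\subseteq I$. A $K$-flagged variety is a variety $R$ with an action of $P\times Q_K$ and equivariant morphisms $R\to G$ and $\kappa\colon R\to P/P_K$, where $Q_K$ acts trivially on $P/P_K$. If $R^\kappa$ is the fiber of $\kappa$ over the base point, the twist of $R$ is the $E$-variety
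\[
\Tw_K(R)=E\times^{E'_K}R^\kappa,
\]
with its induced $E$-equivariant morphism to $G$.
\end{definition}

\begin{lemma}\label{lem-twist}\
\begin{enumerate}
\item Twisting preserves smoothness and equivariant open and closed immersions. For stable subvarieties, it preserves transversality and normal crossings, and it commutes with blowing up.
\item Let $K'\subseteq K$, and suppose that $\kappa$ lifts to a $P$-equivariant and $Q_K$-invariant morphism $\kappa'\colon R\to P/P_{K'}$. Then $\Tw_K(R)=\Tw_{K'}(R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $R=P\times^{P_K}R^\kappa$. A local section of $L\to P/P_K$ trivializes both $R$ and $\Tw_K(R)$ as bundles over $P/P_K$ with fiber $R^\kappa$. This gives (1). In (2), the map $\kappa'\colon R^\kappa\to P_K/P_{K'}=E'_K/E'_{K'}$ is $E'_K$-equivariant. Hence $R^\kappa=E'_K\times^{E'_{K'}}R^{\kappa'}$.
\end{proof}

\subsection{The canonical parabolic}\label{subsec-canonical}
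The type $I_w$ of $P_w$ is the largest subset of $I$ with $w\psi(I_w)=I_w$. We recall how it arises from B\'edard's induction \cite{Bedard}, \cite[\S4]{PWZ}, in the form needed below. Define
\[
I_0=I,\qquad I_{n+1}=\{\alpha\in I\mid w^{-1}\alpha\in\Phi_{\psi(I_n)}\},\qquad Q_n=Q_{I_n},\qquad V_n=PwQ_n.
\]
The sets $I_n$ decrease and contain $I_w$. Since $w^{-1}I\subseteq\Phi^+$, we have $\Phi_I\cap w\Phi_{\psi(I_n)}=\Phi_{I_{n+1}}$. The group $P\cap wQ_nw^{-1}$ is smooth and is generated by $T$ and root groups, so it lies in $P_{I_{n+1}}$. Thus we have a morphism
\[
\kappa_n\colon V_n\longrightarrow P/P_{I_{n+1}},\qquad awb\longmapsto aP_{I_{n+1}}\quad(a\in P,\ b\in Q_n).
\]
It makes $V_n$ both an $I_n$-flagged and an $I_{n+1}$-flagged variety. The two twists agree by Lemma \ref{lem-twist}(2), and we denote them by $\Tw(V_n)$. The map $\kappa_{n+1}$ lifts the restriction of $\kappa_n$ to $V_{n+1}$.

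\begin{proposition}[cf.\ \cite{Kos}]\label{prop-canonical}
For large $n$ we have $I_n=I_w$, and $\Tw(V_n)\to G$ is an isomorphism onto $G_w$. The morphism $\pi_K$ is birational whenever $I_w\subseteq K\subseteq I$.
\end{proposition}

\begin{proof}
We have $\Tw(V_0)=V_0$ and immersions $\Tw(V_{n+1})\to\Tw(V_n)$. So $\Tw(V_n)\to G$ is an immersion for all $n$. If $I_{n+1}=I_n$, then $w^{-1}\Phi^+_{I_n}\subseteq\Phi^+_{\psi(I_n)}$. The two sets have the same size, so $w^{-1}I_n=\psi(I_n)$ and $I_n=I_w$.

For such $n$, the map $l\mapsto w\varphi(l)w^{-1}$ is an isogeny of $L_{I_w}$ with zero differential. By the Lang--Steinberg theorem, every element of $L_{I_w}w$ has the form $lw\varphi(l)^{-1}$ with $l\in L_{I_w}$. Hence the fiber $P_{I_w}wQ_{I_w}$ of $\kappa_n$ equals $E'_{I_w}\cdot(BwB)$. It follows that $\Tw(V_n)$ has image $G_w$, and that it is open and dense in $H_{I_w}$. So $\pi_{I_w}$ is birational. It factors through the surjection $H_{I_w}\to H_K$, so $\pi_K$ is birational too.
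\end{proof}

\section{Flags over the smooth locus}

\subsection{Statement}
Define a decreasing sequence of subsets of $I$ by
\[
K_0=I\cap w\Delta,\qquad K_{n+1}=\{\alpha\in K_n\mid\psi(\alpha)\in\Delta_{K_n}\}.
\]
Each $K_n$ contains $I_w$. The sequence stabilizes at the largest subset $K\subseteq K_0$ with $\psi(K)\subseteq\Delta_K$, which is the set $K_w$ of the introduction.

\begin{theorem}\label{thm-model}
For $K=K_w$, we have $Y_K=\overline{P_KwB}$, and $\pi_K\colon H_K\to Y$ is an isomorphism over $Y^{\sm}$.
\end{theorem}

The first assertion is Lemma \ref{lem-Bruhat}. For the second, put $C^\circ=\overline{BwB}\cap Y^{\sm}$. This variety contains $BwB$ as a dense open subset. For $K\subseteq I$, consider the property
\begin{equation}\tag{$*_K$}
\text{if $(a,b)\in E$ and both $g$ and $agb^{-1}$ lie in $C^\circ$, then $a\in P_K$.}
\end{equation}

\begin{lemma}\label{lem-star}
If $I_w\subseteq K$ and $(*_K)$ holds, then $\pi_K$ is an isomorphism over $Y^{\sm}$.
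\end{lemma}

\begin{proof}
Every point of $\pi_K^{-1}(Y^{\sm})$ has the form $[e,g]$ with $e\in E$ and $g\in C^\circ$. So $(*_K)$ says that $\pi_K$ is injective over $Y^{\sm}$. We conclude by Proposition \ref{prop-canonical} and Zariski's main theorem.
\end{proof}

We prove $(*_{K_n})$ by induction on $n$, in Propositions \ref{prop-Gauss} and \ref{prop-step}.

\subsection{The Gauss map}
Identify all tangent spaces of $G$ with $\gfr$ by right translation. For $g\in Y_K$, let $\tau_K(g)\subseteq\gfr$ be the Zariski tangent space of $Y_K$. Then
\begin{equation}\label{eq-equiv}
\tau_K(agb^{-1})=\Ad(a)\,\tau_K(g)\qquad\text{for }(a,b)\in E_K.
\end{equation}
Since $d\varphi=0$, we have $\pfr_K\times0\subseteq\Lie E_K$. Hence $\pfr_K\subseteq\tau_K(g)$. Let $\nfr_w$ be the sum of the root spaces $\gfr_\beta$ for $\beta\in\Phi^-\cap w\Phi^+$. It has dimension $\ell(w)$, and none of its roots lies in $\Phi_I$.

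\begin{lemma}\label{lem-tangent}\
\begin{enumerate}
\item For $u\in U$ and $g\in uwB$, we have $\tau_K(g)=\Ad(u)(\pfr_K\oplus\nfr_w)$.
\item For $g\in Y_K$, the map $\pi_K$ is unramified at $[1,g]$ if and only if $\tau_K(g)\cap\pfr=\pfr_K$. If $Y_K$ is stable under left multiplication by $P_K$, the same criterion holds for the multiplication map $P\times^{P_K}Y_K\to G$.
\item The space $\nfr_w$ is stable under $L\cap P_{K_0}$. A point of $P$ stabilizes $\pfr\oplus\nfr_w$ if and only if it lies in $P_{K_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The space $\tau_K(g)$ contains $\pfr_K+\Ad(g)\bfr=\Ad(u)(\pfr_K\oplus\nfr_w)$. The dimensions agree, because $Y_K$ is smooth at $g$.

(2) Let $U'\subseteq L$ be the unipotent group with roots $\Phi_I^-\setminus\Phi_K$, so that $\pfr=\Lie U'\oplus\pfr_K$. On the open chart $U'\times Y_K$, the two maps are $(l,y)\mapsto ly\varphi(l)^{-1}$ and $(l,y)\mapsto ly$. At $(1,g)$, both have as differential the addition map $\Lie U'\oplus\tau_K(g)\to\gfr$.

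(3) The space $\nfr_w$ is the intersection of $\Ad(w)\bfr$ with the weight one space of $\lambda$, so it is stable under $B\cap L$. Hence the points of $P$ that stabilize $\pfr\oplus\nfr_w$ form a standard parabolic subgroup. It remains to find the $\alpha\in I$ for which $s_\alpha$ preserves the roots of $\nfr_w$. These roots determine the set $w\Phi^+\setminus\Phi_I$, which contains one root from each opposite pair outside $\Phi_I$. So the condition is that $s_\alpha$ preserves $w\Phi^+\setminus\Phi_I$. Since $w\Phi^+\cap\Phi_I=\Phi_I^+$, this means that $\alpha$ is the only root of $w\Phi^+$ that is not in $s_\alpha w\Phi^+$. Equivalently, $w^{-1}s_\alpha w$ has length one, that is, $w^{-1}\alpha\in\Delta$.
\end{proof}

\begin{proposition}\label{prop-Gauss}
We have $\tau_I(g)=\pfr\oplus\nfr_w$ for all $g\in C^\circ$, and $(*_{K_0})$ holds.
\end{proposition}

\begin{proof}
The equality holds on $BwB$ by Lemma \ref{lem-tangent}(1), since $U$ acts trivially on $\gfr/\pfr$. The tangent spaces of $Y^{\sm}$ form a subbundle of the trivial bundle with fiber $\gfr$, so the equality extends to $C^\circ$. Now $(*_{K_0})$ follows from \eqref{eq-equiv} and Lemma \ref{lem-tangent}(3).
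\end{proof}

\subsection{The derivative of a flag}
Let $K\subseteq K_0$. Choose a Chevalley system of root vectors $e_\beta$, and use it to identify $U$ with the vector space $\Lie U$. Define a linear map
\[
\Theta_K\colon U\longrightarrow\Hom(\nfr_w,\pfr/\pfr_K),\qquad\Theta_K(u)(\xi)=[u,\xi]\bmod\pfr_K.
\]
For $\xi\in\nfr_w$, comparing $\lambda$-weights gives $\Ad(u)\xi\equiv\xi+[u,\xi]$ modulo $\Lie U$. Therefore
\begin{equation}\label{eq-graph}
\Ad(u)(\pfr_K\oplus\nfr_w)/\pfr_K\ \subseteq\ \nfr_w\oplus\pfr/\pfr_K\quad\text{is the graph of }\Theta_K(u).
\end{equation}
To bound the kernel of $\Theta_K$, we need a standard fact about root systems.

\begin{lemma}\label{lem-roots}
Let $\Delta'\subseteq\Delta$. Define the degree of a root as the sum of its coefficients on $\Delta\setminus\Delta'$. Then a root $\beta$ of degree at least $2$ is the sum of two roots of positive degree.
\end{lemma}

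\begin{proof}
We use induction on the height. Write $\beta=\beta_0+\gamma$, with $\beta_0\in\Phi^+$ and $\gamma\in\Delta$. If $\gamma\notin\Delta'$, we are done. Otherwise $\beta_0=\beta_1+\beta_2$, with $\beta_1,\beta_2$ roots of positive degree. In the complex Lie algebra with root system $\Phi$, we have $[e_\gamma,[e_{\beta_1},e_{\beta_2}]]\neq0$. By the Jacobi identity, $\beta_1+\gamma$ or $\beta_2+\gamma$ is a root.
\end{proof}

\begin{lemma}\label{lem-kernel}
For $K\subseteq K_0$, the group $wP_{\Delta_K}w^{-1}$ contains $\Ker\Theta_K$. It also contains every point of $P_K$ that stabilizes $\pfr_K\oplus\nfr_w$.
\end{lemma}

\begin{proof}
The map $\Theta_K$ is $T$-equivariant, so its kernel is a product of root groups. Let $\beta$ be a root of $U$ such that $w^{-1}\beta$ is not a root of $P_{\Delta_K}$. We must show that $\Theta_K(e_\beta)\neq0$.

Put $\Delta'=w^{-1}K$. This is a subset of $\Delta_K$, because $K\subseteq w\Delta$. The root $\beta'=-w^{-1}\beta$ is positive, and its support contains a simple root outside $\Delta_K$. Since $w\beta'<0$, its support also contains a simple root $\gamma$ with $w\gamma<0$, and $\gamma\in\Delta_K\setminus\Delta'$. So $\beta'$ has degree at least $2$ with respect to $\Delta'$. By Lemma \ref{lem-roots}, we can write $\beta'=\delta+\epsilon$ with $\delta,\epsilon\in\Phi^+\setminus\Phi_{\Delta'}$.

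We have $\langle w\beta',\lambda\rangle=1$, and $\lambda$ pairs with every root to $0$ or $\pm1$. So we may assume that $\langle w\delta,\lambda\rangle=1$ and $\langle w\epsilon,\lambda\rangle=0$. Then $w\delta$ is a root of $\nfr_w$, and $w\epsilon\in\Phi_I^+\setminus\Phi_K$. Moreover $\beta+w\delta=-w\epsilon$, whereas $w\delta-\beta$ is not a root, since it pairs with $\lambda$ to $2$. Chevalley's formula for the structure constants gives
\[
[e_\beta,e_{w\delta}]=\pm e_{-w\epsilon}.
\]
This vector is nonzero in $\pfr/\pfr_K$, in every characteristic. The first assertion follows.

Now let $ul\in P_K$ stabilize $\pfr_K\oplus\nfr_w$, with $u\in U$ and $l\in L\cap P_K$. The element $l$ stabilizes this space by Lemma \ref{lem-tangent}(3). Hence so does $u$, and $u\in\Ker\Theta_K$ by \eqref{eq-graph}. Finally $l\in wP_{\Delta_K}w^{-1}$, because $w^{-1}\Phi_I^+\subseteq\Phi^+$ and $w^{-1}K\subseteq\Delta_K$.
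\end{proof}

\begin{proposition}\label{prop-step}
If $(*_{K_n})$ holds, then so does $(*_{K_{n+1}})$.
\end{proposition}

\begin{proof}
Put $K=K_n$ and let $g\in C^\circ$. By Lemmas \ref{lem-star} and \ref{lem-tangent}(2), the variety $Y_K$ is smooth at $g$, and $\tau_K(g)\cap\pfr=\pfr_K$. Since $Y_K\subseteq Y$, Proposition \ref{prop-Gauss} gives $\tau_K(g)\subseteq\pfr\oplus\nfr_w$. As $\tau_K(g)/\pfr_K$ has dimension $\ell(w)$, it is the graph of a linear map $\theta(g)\colon\nfr_w\to\pfr/\pfr_K$. The spaces $\tau_K(g)$ form a subbundle over $C^\circ$, so we get a morphism
\[
\theta\colon C^\circ\longrightarrow\Hom(\nfr_w,\pfr/\pfr_K).
\]

For $u\in U$ and $g\in uwB$, Lemma \ref{lem-tangent}(1) and \eqref{eq-graph} give $\theta(g)=\Theta_K(u)$. The image of $\Theta_K$ is a linear subspace, so by density it contains all values of $\theta$. Composing with a linear section, we obtain a morphism $v\colon C^\circ\to U$ with $\theta=\Theta_K\circ v$. We claim that for all $g\in C^\circ$,
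\begin{equation}\label{eq-osculate}
\tau_K(g)=\Ad(v(g))(\pfr_K\oplus\nfr_w)\qquad\text{and}\qquad gP_{\Delta_K}=v(g)wP_{\Delta_K}.
\end{equation}
The first equality is \eqref{eq-graph}. For $g\in uwB$ we have $u^{-1}v(g)\in\Ker\Theta_K$, so the second holds by Lemma \ref{lem-kernel}. It is a closed condition, hence it holds on all of $C^\circ$.

Now let $(a,b)\in E$, and suppose that $g$ and $g'=agb^{-1}$ lie in $C^\circ$. By $(*_K)$ we have $(a,b)\in E'_K$. By \eqref{eq-equiv} and \eqref{eq-osculate}, the element $v(g')^{-1}a\,v(g)$ of $P_K$ stabilizes $\pfr_K\oplus\nfr_w$. So it lies in $wP_{\Delta_K}w^{-1}$ by Lemma \ref{lem-kernel}, and
\[
agP_{\Delta_K}=a\,v(g)wP_{\Delta_K}=v(g')wP_{\Delta_K}=g'P_{\Delta_K}.
\]
Thus $b=g'^{-1}ag$ lies in $P_{\Delta_K}\cap Q_K=Q_{K_{n+1}}$. Therefore $a\in P_{K_{n+1}}$.
\end{proof}

Propositions \ref{prop-Gauss} and \ref{prop-step} give $(*_{K_w})$. With Lemma \ref{lem-star}, this proves Theorem \ref{thm-model}.

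\section{Blowing up Bruhat strata}

The isogeny $\varphi$ plays no role in this section.

\subsection{Pairs}\label{subsec-pairs}
A \emph{pair} $(M,D)$ is a smooth variety $M$ with a reduced SNC divisor $D$, its \emph{boundary}. Its \emph{strata} are $M$ and the intersections of components of $D$. A smooth closed subvariety $C$ is \emph{transversal} to $D$ if it meets every stratum transversally. It has \emph{normal crossings} with $D$ if, near each point, $C$ and the components of $D$ are cut out by subsets of one regular system of parameters.

A \emph{permitted blow-up} of a pair is the blow-up along a smooth nowhere dense center $C$ that has normal crossings with $D$. The new boundary is the reduced preimage of $C\cup D$. We allow $C$ to be empty or a divisor. After a sequence of permitted blow-ups of $(M,\emptyset)$, the complement of the boundary is the preimage of an open subset of $M$, and maps isomorphically onto it.

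We use the following standard fact, which is immediate in coordinates. Let $R\subseteq M$ be smooth, closed and transversal to $D$. Then a permitted center $C$ for $(R,D\cap R)$ is also a permitted center for $(M,D)$. The strict transform of $R$ is $\Bl_CR$. It is transversal to the new boundary, which cuts out its boundary.

\subsection{Rescaling}
Let $Q'\supseteq B$ be any parabolic subgroup, and put $X=G/Q'$. We identify $P\times Q'$-stable subvarieties of $G$ with $P$-stable subvarieties of $X$.

We call a morphism $r\colon M\to X$ from a smooth variety \emph{$P$-smooth} if the action map $P\times M\to X$ is smooth. Equivalently, at each point $m$, the image of $dr$ and the tangent space of the orbit $P\cdot r(m)$ span the tangent space of $X$. This condition holds at $m$ as soon as it holds for the restriction of $r$ to a smooth subvariety through $m$. It is unaffected by multiplying $r$ on the left by a morphism $M\to P$. If $r$ is $P$-smooth, the scheme-theoretic preimage of a smooth $P$-stable subvariety is smooth, of the same codimension.

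\begin{definition}
Let $(M,D)$ be a pair with a morphism $f\colon M\to G$. For a local equation $t$ of $D$, the rescaling of $f$ is the rational map
\[
r\colon M\dashrightarrow X,\qquad r=\lambda(t)^{-1}fQ'.
\]
The pair is $Q'$-adapted if each such $r$ is regular on the domain of $t$, and $P$-smooth on every stratum.
\end{definition}

Changing $t$ multiplies $r$ by a morphism to $\lambda(\GG_{\mathrm m})$. So on an adapted pair, $r^{-1}(V)$ is globally defined for every $P$-stable subvariety $V\subseteq X$. If $V$ is smooth and $r^{-1}(V)$ is closed, then $r^{-1}(V)$ is smooth and transversal to $D$. In particular, it is the closure of $f^{-1}(V)\setminus D$. A $Q'$-adapted pair is also adapted for every parabolic containing $Q'$.

\begin{lemma}\label{lem-rescale}
Let $(M,D)$ be $Q'$-adapted, and suppose that $r$ takes values in a $P$-stable open subset $X^\circ\subseteq X$. Let $O$ be a $P$-orbit that is closed in $X^\circ$ and not dense. Let $(M',D')$ be the permitted blow-up along $C=r^{-1}(O)$, with exceptional divisor $\Ecal$. Then $(M',D')$ is $Q'$-adapted. Its rescaling $r'$ takes values in $X^\circ\setminus O$, and is $P$-smooth on each fiber of $\Ecal\to C$.
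\end{lemma}

\begin{proof}
The center is transversal to $D$, so $D'$ is the sum of $\Ecal$ and the pullback of $D$. Thus $r'=\lambda(s)^{-1}r$, where $s$ is a local equation of $\Ecal$. There is nothing to prove away from $\Ecal$.

Let $x\in O$ be a $T$-fixed point. Among the root groups that do not fix $x$, let $A$ be the product of those in $P$, and $N$ the product of the others. The map $A\times N\to X$, $(a,n)\mapsto anx$, is an open immersion. By \eqref{eq-minuscule}, $N$ is a vector space and
\[
\lambda(c)\,nx=(cn)x\qquad(c\in\GG_{\mathrm m},\ n\in N).
\]
Letting $c$ tend to $0$, we see that $ANx\subseteq X^\circ$. The orbit $O$ is irreducible of dimension $\dim A$, so $O\cap ANx=Ax$.

The $P$-translates of $ANx$ cover $O$. So near a point of $C$ we can write $r=a\cdot nx$, with morphisms $a\colon M\to P$ and $n\colon M\to N$. The coordinates of $n$ generate the ideal of $C$, which is smooth of codimension $\dim N$. On $M'$ we therefore have $n=sn'$, where $n'$ is regular and nowhere zero, and the class of $n'$ identifies each fiber of $\Ecal\to C$ with $\PP(N)$. Then
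\[
r'=\bigl(\lambda(s)^{-1}a\,\lambda(s)\bigr)\cdot n'x.
\]
The weights of $\lambda$ on $P$ are nonpositive, so the first factor extends to a morphism to $P$. Hence $r'$ is regular, with values in $X^\circ\setminus O$.

On a fiber of $\Ecal\to C$, the map $n'$ is a local section of $N\setminus\{0\}\to\PP(N)$. So $(a',c,m)\mapsto a'\lambda(c)\,n'(m)x$ is an open immersion, where $a'\in A$, $c\in\GG_{\mathrm m}$, and $m$ runs over the part of the fiber on which $s$ is defined. This shows that $r'$ is $P$-smooth on the fiber. Every stratum of $(M',D')$ through a point of $\Ecal$ contains the fiber through that point, so $(M',D')$ is adapted.
\end{proof}

\subsection{Towers}
Let $\Sigma\subsetneq G$ be closed and $P\times Q'$-stable. A \emph{$Q'$-ordering} of $\Sigma$ is a list $O_1,\dots,O_m$ of its $P\times Q'$-orbits such that each $O_1\cup\dots\cup O_i$ is closed. For example, one may list the orbits by increasing dimension. Starting from $(G,\emptyset)$, blow up successively the strict transforms of $\overline{O}_1,\dots,\overline{O}_m$. We call the resulting pair the \emph{tower} of the ordering.

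\begin{proposition}\label{prop-tower}\
\begin{enumerate}
\item These blow-ups are permitted and $P\times Q'$-equivariant. The tower is $Q'$-adapted, its boundary is the preimage of $\Sigma$, and its rescaling $r$ takes values outside $\Sigma$.
\item Let $V$ be a smooth, $P\times Q'$-stable, closed subvariety of $G\setminus\Sigma$. Its closure $R$ in the tower equals $r^{-1}(V)$. It is smooth and transversal to the boundary.
\item Let $K\subseteq I$. Every $P$-equivariant and $Q'$-invariant morphism $\kappa\colon V\to P/P_K$ extends to $R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (2) follows from (1) and the remarks before Lemma \ref{lem-rescale}. We prove (1) by induction on $m$. The pair $(G,\emptyset)$ is adapted. By (2) for the first $m-1$ orbits, the last center is $r^{-1}(O_m)$, so Lemma \ref{lem-rescale} applies. The center is stable, because it is the closure of an orbit.

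For (3), note that $\lambda(\GG_{\mathrm m})$ is central in $L$, and so acts trivially on $P/P_K$. The locally defined morphisms $\kappa\circ r$ on $R$ therefore agree with $\kappa$ on the dense open subset $V$, and they glue.
\end{proof}

\subsection{Refinement}
Let $B\subseteq Q''\subseteq Q'$. Given a $Q'$-ordering $O_1,\dots,O_m$ of $\Sigma$, list the $P\times Q''$-orbits in $O_1$ by increasing dimension, then those in $O_2$, and so on. We call the resulting $Q''$-ordering a \emph{refinement}.

\begin{proposition}\label{prop-refine}
Let $V$ be as in Proposition \ref{prop-tower}(2). Let $R$ and $R''$ be its closures in the towers of a $Q'$-ordering and of a refinement. Then $R''$ is obtained from $R$ by a sequence of $P\times Q''$-equivariant permitted blow-ups.
\end{proposition}

\begin{proof}
Let $O''_1,\dots,O''_d$ be the refinement, and let $M_j$ be the tower of its first $j$ terms. It is adapted for $Q''$, hence for $Q'$. In this proof $r$ always denotes the rescaling to $G/Q'$. By Lemma \ref{lem-rescale}, we may blow up $M_j$ successively along $r^{-1}(O_1),\dots,r^{-1}(O_m)$, some of these centers being empty. Call the result $M_j^+$. It is $Q'$-adapted and carries an action of $P\times Q''$. The two towers in the statement are $M_0^+$ and $M_d^+$. We compare $M_j^+$ with $M_{j+1}^+$.

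Suppose that $O''_{j+1}\subseteq O_i$. The sets $r^{-1}(O_h)$ for $h<i$ are empty, both in $M_j$ and in $M_{j+1}$. In $M_j$, let $C''$ be the closure of $O''_{j+1}$, and let $C=r^{-1}(O_i)$. Then $C''\subseteq C$. Both are smooth, irreducible and transversal to the boundary. We have $M_{j+1}=\Bl_{C''}M_j$, and there $r^{-1}(O_i)$ is the strict transform $\widetilde{C}$ of $C$. If $C''=C$, then $M_{j+1}^+=M_j^+$. Assume that $C''\neq C$.

Put $M=\Bl_CM_j$, and let $F\subseteq M$ be the preimage of $C''$. Then
\[
\Bl_{\widetilde{C}}M_{j+1}=\Bl_FM,
\]
since both sides are the blow-up of $M_j$ along the product of the ideals of $C''$ and $C$. The subvariety $F$ has the following properties.
\begin{enumerate}
\item[(a)] It is smooth of codimension at least two, lies in one component of the boundary, and is transversal to the union of the other components.
\item[(b)] The map $r$ is $P$-smooth on $F$ and on its intersections with the strata.
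\end{enumerate}
Indeed, $F$ and these intersections are unions of fibers of the exceptional divisor, so (b) follows from Lemma \ref{lem-rescale}.

By (a), the boundary of $\Bl_FM$ is the pullback, as a Cartier divisor, of the boundary of $M$. Hence the rescaling of $\Bl_FM$ is the pullback of that of $M$. If $i<m$, the next center in $\Bl_FM$ is therefore the scheme-theoretic preimage of the next center $\Gamma=r^{-1}(O_{i+1})$ in $M$. Its blow-up is the blow-up of $M$ along the product of the ideals of $F$ and $\Gamma$. This equals $\Bl_{F_1}\Bl_\Gamma M$, where $F_1$ is the scheme-theoretic preimage of $F$. By (b), the center $\Gamma$ is transversal to $F$ and to its intersections with the strata. So $F_1=\Bl_{F\cap\Gamma}F$, and $F_1$ satisfies (a). It satisfies (b) by Lemma \ref{lem-rescale}, since it contains every fiber of the new exceptional divisor that it meets.

Repeating this for $O_{i+2},\dots,O_m$, we find that $M_{j+1}^+$ is the blow-up of $M_j^+$ along the preimage $F^+$ of $C''$. This center is $P\times Q''$-stable, and it satisfies (a) and (b). By (b), the closure $r^{-1}(V)$ of $V$ in $M_j^+$ is transversal to $F^+$ and to its intersections with the strata. So $F^+\cap r^{-1}(V)$ is a permitted center on $r^{-1}(V)$, and blowing it up gives the closure of $V$ in $M_{j+1}^+$.
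\end{proof}

\section{Resolution of zip strata}

\subsection{Resolution preserving the smooth locus}

\begin{theorem}\label{thm-strong}
There is an $E$-equivariant projective birational morphism $\rho\colon\widetilde{Y}\to Y$, with $\widetilde{Y}$ smooth, such that:
\begin{enumerate}
\item $\rho$ is an isomorphism over $Y^{\sm}$.
\item The points at which $\rho$ is ramified form an SNC divisor $D$.
\item If $Y$ is singular and unibranch at $y$, then $\rho^{-1}(y)\subseteq D$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $K=K_w$ and $Z=\overline{PwB}$. By Lemma \ref{lem-Bruhat}, multiplication defines a proper, $P\times Q_K$-equivariant surjection
\[
\nu\colon P\times^{P_K}Y_K\longrightarrow Z.
\]
It is birational, because $P\cap wBw^{-1}\subseteq B$. Let $V\subseteq Z^{\sm}$ be the largest open subset over which $\nu$ is an isomorphism. It is $P\times Q_K$-stable. The inverse of $\nu$ gives a morphism $\kappa\colon V\to P/P_K$, which makes $V$ a $K$-flagged variety with $V^\kappa=V\cap Y_K$.

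Choose a $Q_K$-ordering of $Z\setminus V$, and let $R$ be the closure of $V$ in its tower. By Proposition \ref{prop-tower}, $R$ is a smooth $K$-flagged variety, and $R\setminus V$ is an SNC divisor. Define
\[
\widetilde{Y}=\Tw_K(R),\qquad D=\Tw_K(R\setminus V).
\]
By Lemma \ref{lem-twist}, $\widetilde{Y}$ is smooth and $D$ is an SNC divisor. As $V^\kappa$ is dense in $R^\kappa$, we get a projective birational morphism $R^\kappa\to Y_K$. It is an isomorphism over $V\cap Y_K$, and the preimage of this open set is $V^\kappa$. Inducing from $E'_K$ to $E$ gives proper birational morphisms
\[
\widetilde{Y}\xrightarrow{\ \eta\ }H_K\xrightarrow{\ \pi_K\ }Y.
\]
Let $\rho$ be their composite. On a smooth variety acted on by a connected linear group, some power of any line bundle can be linearized \cite[\S2]{KKLV}. Applying this to an ample line bundle on $R^\kappa$ shows that $\eta$ is projective. Hence so is $\rho$.

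The map $\eta$ is an isomorphism over $H^\circ=E\times^{E'_K}(V\cap Y_K)$, and $D$ is the preimage of the complement of $H^\circ$. We claim that
\begin{equation}\label{eq-Hcirc}
H^\circ=\{h\in H_K^{\sm}\mid\pi_K\text{ is unramified at }h\}.
\end{equation}
Let $g\in Y_K$. The Schubert variety $Z$ is normal. So by Zariski's main theorem, $g\in V$ if and only if $Y_K$ is smooth at $g$ and $\nu$ is unramified at $[1,g]$. By Lemma \ref{lem-tangent}(2), $\nu$ is unramified at $[1,g]$ if and only if $\pi_K$ is. This proves \eqref{eq-Hcirc}.

By Theorem \ref{thm-model}, $\pi_K$ is an isomorphism over $Y^{\sm}$. Hence $\pi_K^{-1}(Y^{\sm})\subseteq H^\circ$ by \eqref{eq-Hcirc}, which gives (1).

By \eqref{eq-Hcirc}, $\rho$ is unramified outside $D$. Conversely, suppose that $\rho$ is unramified at $\tilde{y}$. Then $\eta$ is quasi-finite at $\tilde{y}$. Since $H_K$ is normal, $\eta$ is an isomorphism near $\tilde{y}$. So $\eta(\tilde{y})\in H^\circ$ by \eqref{eq-Hcirc}, and $\tilde{y}\notin D$. This proves (2).

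Finally, let $Y$ be unibranch at $y=\rho(\tilde{y})$, with $\tilde{y}\notin D$. Then $\widehat{\Ocal}_{Y,y}\to\widehat{\Ocal}_{\widetilde{Y},\tilde{y}}$ is a surjection between domains of the same dimension. It is thus an isomorphism, and $y$ is a smooth point. This proves (3).
\end{proof}

\subsection{Embedded resolution}
In Theorem \ref{thm-strong} we twisted once, at the end. To stay inside a blow-up of $G$, we twist at each step of the induction of \S\ref{subsec-canonical}. The blow-ups of one step extend the flag that is needed to define the centers of the next.

\begin{theorem}\label{thm-embedded}
There is a sequence of $E$-equivariant permitted blow-ups $(\widetilde{G},D)\to(G,\emptyset)$ such that:
\begin{enumerate}
\item All centers lie over $\overline{PwQ}\setminus G_w$.
\item The strict transform of $Y$ is smooth and transversal to $D$.
\item The complement of $G_w$ in the strict transform is its intersection with $D$.
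\end{enumerate}
\end{theorem}

\begin{proof}
Use the notation $I_n$, $Q_n$, $V_n$, $\kappa_n$ of \S\ref{subsec-canonical}, and put
\[
\Sigma_n=\bigcup_{j\leq n}\bigl(\overline{V}_j\setminus V_j\bigr).
\]
This set is closed and $P\times Q_n$-stable. Since the $V_j$ decrease, $V_n$ is a closed subvariety of $G\setminus\Sigma_n$, and $\Sigma_{n+1}\setminus\Sigma_n\subseteq V_n$. Choose a $Q_0$-ordering of $\Sigma_0$. Inductively, define a $Q_{n+1}$-ordering of $\Sigma_{n+1}$ by refining the ordering of $\Sigma_n$, and then listing the remaining orbits by increasing dimension. Let $G^{(n)}$ be the tower of $\Sigma_n$, and let $R_n$ be the closure of $V_n$ in it.

By Proposition \ref{prop-tower}, $R_n$ is smooth and transversal to the boundary, and $\kappa_n$ extends to $R_n$. By Lemma \ref{lem-twist}(2),
\begin{equation}\label{eq-two-twists}
\Tw_{I_n}(R_n)=\Tw_{I_{n+1}}(R_n).
\end{equation}
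Let $R'_n$ be the closure of $V_n\setminus\Sigma_{n+1}$ in $G^{(n+1)}$. We claim that $R'_n$ is obtained from $R_n$ by $P\times Q_{n+1}$-equivariant permitted blow-ups. For the part of $G^{(n+1)}$ that treats $\Sigma_n$, this is Proposition \ref{prop-refine}. Each later center is the closure of an orbit in $V_n$ of dimension less than $\dim V_{n+1}$. So it is a nowhere dense subvariety of the strict transform of $\overline{V}_n$, and both are smooth and transversal to the boundary. This proves the claim. Moreover, $R_{n+1}$ is a smooth closed subvariety of $R'_n$, transversal to its boundary.

We now construct, by induction on $n$, a sequence of $E$-equivariant permitted blow-ups $\widetilde{G}_n\to G$, together with an equivariant closed immersion over $G$
\[
\Tw_{I_n}(R_n)\hookrightarrow\widetilde{G}_n.
\]
Its image will be transversal to the boundary, and will meet it in $\Tw_{I_n}(R_n\setminus V_n)$.

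For $n=0$ we have $\Tw_I(R_0)=R_0$, and we take $\widetilde{G}_0=G^{(0)}$. Suppose that $\widetilde{G}_n$ is given. The morphisms $R_{n+1}\hookrightarrow R'_n\to R_n$ are morphisms of $I_{n+1}$-flagged varieties, with flags pulled back from $\kappa_n$. Twisting them and using \eqref{eq-two-twists}, we get
\[
\Tw_{I_{n+1}}(R_{n+1})\hookrightarrow\Tw_{I_{n+1}}(R'_n)\longrightarrow\Tw_{I_n}(R_n)\subseteq\widetilde{G}_n.
\]
By Lemma \ref{lem-twist}(1), the second arrow is a sequence of $E$-equivariant permitted blow-ups, and the first is a closed immersion transversal to the boundary. Let $\widetilde{G}_{n+1}$ be obtained from $\widetilde{G}_n$ by blowing up the same centers. By \S\ref{subsec-pairs}, it has the required properties.

Take $n$ large and put $\widetilde{G}=\widetilde{G}_n$. The complement of the boundary in $\Tw_{I_n}(R_n)$ is the dense open subset $\Tw(V_n)$. By Proposition \ref{prop-canonical}, it maps isomorphically onto $G_w$. So no center lies over a point of $G_w$, and $\Tw_{I_n}(R_n)$ is the strict transform of $Y$. All centers lie over $\overline{V}_0=\overline{PwQ}$ by construction.
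\end{proof}

\subsection{Shimura varieties}\label{subsec-Shimura}
Let $S$ be any $k$-scheme of finite type with a smooth morphism $\zeta\colon S\to\Xcal$, and let $S_w$ be the preimage of $[E\backslash G_w]$. Then $\overline{S}_w$ is the scheme-theoretic preimage of $[E\backslash Y]$.

The variety $\widetilde{Y}$ has an $E$-linearized ample line bundle \cite[\S2]{KKLV}. Hence
\[
\widetilde{S}_w=S\times_{\Xcal}[E\backslash\widetilde{Y}]
\]
is a scheme, projective over $\overline{S}_w$. In the same way, $[E\backslash H_{K_w}]$ pulls back to $\overline{S}{}^{(P^w)}_w$, and the blow-ups of Theorem \ref{thm-embedded} pull back to blow-ups of $S$. All the properties in Theorems \ref{thm-model}, \ref{thm-strong} and \ref{thm-embedded} are local for the smooth topology, so they hold over $S$. The constructions commute with \'etale morphisms of schemes over $\Xcal$.

For a Shimura variety of abelian type at an odd prime of good reduction, the cocharacter is minuscule, and a smooth map $\zeta$ is given by \cite{Zhang,IKY}. It is compatible with the prime-to-$p$ Hecke action. This proves Theorems A, B and C. The hypotheses on $p$ and on the Shimura datum are used only for the existence of $\zeta$.

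\begin{corollary}\label{cor-compact}
Let $S$ be as in the introduction.
\begin{enumerate}
\item If $\overline{S}_w$ is proper, then $S_w$ is the complement of an SNC divisor in a smooth projective variety, Hecke-equivariantly.
\item If $S$ is of Hodge type, then the smooth locus of $\overline{S}_w$ is a dense open subset of a smooth projective variety.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take the strict transform in Theorem B. For (2), the map $\zeta$ extends to a suitable smooth projective toroidal compactification \cite{GK-Hasse}, and the extension is smooth \cite[Theorem 1.2]{Andreatta}. Pull back Theorem \ref{thm-strong} along it, and discard any component that lies over the toroidal boundary.
\end{proof}

\subsection{Examples}

\subsubsection{Picard surfaces}
Let $G=\GL_3$, with $I=J=\{\alpha_2\}$. This is the case of a Picard surface at an inert prime. For the open stratum $w=s_{\alpha_1}s_{\alpha_2}$, we have $w\alpha_1=\alpha_2$ and $w\alpha_2<0$. So $P_w=B$, whereas $P^w=P$. The fiber of $\pi_\emptyset$ over $1\in G$ is a projective line, although $Y=G$ is smooth. Thus Theorem C fails with $P_w$ in place of $P^w$. This example also shows that the maximality of $P_w$ in \cite[Theorem 1]{Kos} should be read for flag strata that are equal to a Bruhat stratum, and not merely dense in one.

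\subsubsection{An inseparable umbrella}\label{ex-umbrella}
Let $G=\GL_3\times\GL_3$, and let $P=Q$ be block upper triangular, with block sizes $(1,2)$ and $(2,1)$. For scalars $a,a'$ and $2\times2$ matrices $A,A'$, put
\[
\varphi\bigl((a,A),(A',a')\bigr)=\bigl((a'^p,A'^{(p)}),(A^{(p)},a^p)\bigr).
\]
Up to the center, this is the datum of a unitary Shimura fourfold over a real quadratic field, at a prime that is inert in that field and then splits in the CM extension.

For $(g_1,g_2)\in G$, let the column $c$ and the row $d$ be the lower left blocks of $g_1$ and $g_2$. They define a smooth map from $G$ to affine $4$-space. The group $E$ acts by $c\mapsto Ac\,a'^{-p}$ and $d\mapsto a'd\,(A^{(p)})^{-1}$. So the irreducible hypersurface
\[
d_1c_1^p+d_2c_2^p=0
\]
is $E$-stable, and is the closure of a zip stratum. Its singular locus is $c=0$. Where $d_2\neq0$, it has the form $y^p=tx^p$. This is reduced, but every slice on which $t$ is constant is nonreduced, so it is not locally a product along its singular locus.

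Blowing up $c=0$ resolves the hypersurface. In one chart, the resolution is
\[
(s,u,e)\longmapsto(c_1,c_2,d_1,d_2)=(s,\,su,\,-eu^p,\,e).
\]
It is ramified along the whole divisor $s=0$, although it does not contract that divisor. This is why Theorem A is stated for the ramification locus.

\begin{thebibliography}{KKLV89}

\bibitem[And23]{Andreatta} F.~Andreatta, \emph{On two mod $p$ period maps: Ekedahl--Oort and fine Deligne--Lusztig stratifications}, Math. Ann. \textbf{385} (2023); arXiv:2103.12361.

\bibitem[B\'ed85]{Bedard} R.~B\'edard, \emph{On the Brauer liftings for modular representations}, J. Algebra \textbf{93} (1985).

\bibitem[Box15]{Boxer} G.~Boxer, \emph{Torsion in the coherent cohomology of Shimura varieties and Galois representations}, Ph.D. thesis, Harvard University, 2015.

\bibitem[BK05]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

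\bibitem[BP99]{BP} M.~Brion and P.~Polo, \emph{Generic singularities of certain Schubert varieties}, Math. Z. \textbf{231} (1999).

\bibitem[CP19]{CP} V.~Cossart and O.~Piltant, \emph{Resolution of singularities of arithmetical threefolds}, J. Algebra \textbf{529} (2019).

\bibitem[EvdG09]{EvdG} T.~Ekedahl and G.~van der Geer, \emph{Cycle classes of the E-O stratification on the moduli of abelian varieties}, in Algebra, Arithmetic, and Geometry I, Progr. Math. 269, Birkh\"auser, 2009.

\bibitem[GK19a]{GK-Hasse} W.~Goldring and J.-S.~Koskivirta, \emph{Strata Hasse invariants, Hecke algebras and Galois representations}, Invent. Math. \textbf{217} (2019).

\bibitem[GK19b]{GK-flags} W.~Goldring and J.-S.~Koskivirta, \emph{Stratifications of flag spaces and functoriality}, Int. Math. Res. Not. (2019).

\bibitem[IKY23]{IKY} N.~Imai, H.~Kato and A.~Youcis, \emph{The prismatic realization functor for Shimura varieties of abelian type}, arXiv:2310.08472.

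\bibitem[KKLV89]{KKLV} F.~Knop, H.~Kraft, D.~Luna and T.~Vust, \emph{Local properties of algebraic group actions}, in Algebraische Transformationsgruppen und Invariantentheorie, DMV Sem. 13, Birkh\"auser, 1989.

\bibitem[Knu25]{Knutson} A.~Knutson, \emph{Stable map quotients (and orbifold log resolutions) of Richardson varieties}, arXiv:2505.09905.

\bibitem[Kos18]{Kos} J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort strata}, Canad. Math. Bull. \textbf{61} (2018); arXiv:1703.05197.

\bibitem[KL26]{KL} J.-S.~Koskivirta and L.~La Porta, \emph{Decidability of singularities in the Ekedahl--Oort stratification}, arXiv:2603.17604.

\bibitem[KLR25]{KLR} J.-S.~Koskivirta, L.~La Porta and S.~Reppen, \emph{Singularities in the Ekedahl--Oort stratification}, arXiv:2506.16086.

\bibitem[MP98]{MP} R.~MacPherson and C.~Procesi, \emph{Making conical compactifications wonderful}, Selecta Math. (N.S.) \textbf{4} (1998).

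\bibitem[Oor01]{Oort} F.~Oort, \emph{A stratification of a moduli space of abelian varieties}, in Moduli of Abelian Varieties, Progr. Math. 195, Birkh\"auser, 2001.

\bibitem[PWZ11]{PWZ} R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{Algebraic zip data}, Doc. Math. \textbf{16} (2011).

\bibitem[RSW20]{RSW} E.~Richmond, W.~Slofstra and A.~Woo, \emph{The Nash blow-up of a cominuscule Schubert variety}, J. Algebra \textbf{559} (2020); arXiv:1808.05918.

\bibitem[RT12]{RT} C.~Robles and D.~The, \emph{Rigid Schubert varieties in compact Hermitian symmetric spaces}, Selecta Math. (N.S.) \textbf{18} (2012).

\bibitem[VW13]{VW} E.~Viehmann and T.~Wedhorn, \emph{Ekedahl--Oort and Newton strata for Shimura varieties of PEL type}, Math. Ann. \textbf{356} (2013).

\bibitem[Zha18]{Zhang} C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties of Hodge type}, Canad. J. Math. \textbf{70} (2018).

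\end{thebibliography}

\end{document}
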